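\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\rbd}{\operatorname{rbd}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Cones and the Berger-Wang formula]{The cones on which the nonlinear Berger-Wang formula holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

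\begin{abstract}
We show that the joint and generalized spectral radii agree for every bounded, equicontinuous family of order-preserving, homogeneous maps on a finite dimensional closed cone if and only if the cone has at most countably many extreme rays. This extends a theorem of Lins and Peperko for polyhedral cones and answers their question about the remaining cones. On every cone with uncountably many extreme rays, the formula fails for a pair of maps by an arbitrarily large factor, and both radii are discontinuous. We also prove the formula for bounded families of subadditive maps on every finite dimensional closed cone, and for uniformly H\"older families on Lorentz cones.
\end{abstract}

\maketitle

The theorem of Berger and Wang \cite{BW} states that, for a bounded set of matrices, the joint spectral radius of Rota and Strang \cite{RS} equals the generalized spectral radius of Daubechies and Lagarias \cite{DL}. Elsner \cite{Elsner} gave a geometric proof, Bochi \cite{Bochi} and Breuillard \cite{Breuillard} found quantitative versions, and Morris \cite{Morris} used ergodic theory to prove a version for operators on Banach spaces.

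Both radii make sense for order-preserving, homogeneous maps on a finite dimensional closed cone. Deidda, Guglielmi and Tudisco \cite{DGT} proved that they are equal under a hypothesis on eigenvectors in the interior of the cone. Lins and Peperko proved equality for all bounded, equicontinuous families on polyhedral cones \cite[Theorem 2.1]{LP}, and for bounded primitive families of continuous maps on solid cones \cite[Corollary 4.6]{LP}. They showed that equicontinuity cannot be omitted from the first result, and asked whether polyhedrality can \cite[Question 2.10]{LP}.

Our main result, Theorem \ref{thm:main}, determines exactly which cones have the Berger-Wang property: they are the cones with at most countably many extreme rays. Sufficiency is proved in Section \ref{sec:BW}, where a recurrence argument replaces the induction over faces in \cite{LP}. In Section \ref{sec:uncountable} we construct a counterexample with two maps on each of the other cones. Section \ref{sec:continuity} shows that the same condition characterizes continuity of either radius. The last two sections recover the formula from hypotheses on the maps. Section \ref{sec:sub} treats subadditive maps on arbitrary cones, and Section \ref{sec:Lorentz} treats H\"older maps on Lorentz cones. The latter also contains a short explicit counterexample in dimension three.

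\section{Preliminaries} \label{sec:prelim}

Throughout, $K \ne \{0\}$ is a closed convex cone with $K \cap (-K) = \{0\}$ in a finite dimensional real space $X$, and $x \le y$ means $y - x \in K$. We may assume that $X = K - K$. Fix a Euclidean norm $|\cdot|$ on $X$ and a linear functional $\psi$ that is positive on $K \setminus \{0\}$. The set $\Sigma := \{x \in K : \psi(x) = 1\}$ is compact. Finite sets count as countable.

A map $f$ on $K$ is \emph{order-preserving} if $x \le y$ implies $f(x) \le f(y)$, and \emph{homogeneous} if $f(tx) = tf(x)$ for $t \ge 0$. For a homogeneous $f : K \to K$, put $\|f\| := \sup_{x \in \Sigma} \psi(f(x))$. When this is finite, the \emph{cone spectral radius} is $r(f) := \lim_n \|f^n\|^{1/n}$. If $f$ is also order-preserving, iteration shows that
\begin{equation} \label{eq:sub}
f(x) \ge \lambda x \text{ for some } x \in \Sigma \quad \Longrightarrow \quad r(f) \ge \lambda.
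\end{equation}

A nonempty family $\A$ of homogeneous maps $K \to K$ is \emph{bounded} if $\sup_{f \in \A} \|f\| < \infty$. Let $\A^n$ be the set of compositions of $n$ members of $\A$, with $\A^0 = \{\mathrm{id}\}$. The \emph{joint} and \emph{generalized spectral radii} of a bounded family are
$$\hat r(\A) := \inf_{n \ge 1} \sup_{f \in \A^n} \|f\|^{1/n}, \qquad r(\A) := \sup_{n \ge 1} \sup_{f \in \A^n} r(f)^{1/n}.$$
The infimum is a limit by Fekete's lemma, and $r(\A) \le \hat r(\A)$. Since $\psi$ is comparable on $K$ to every norm, these are the radii of \cite{LP}.

Let $\M$ be the set of continuous, order-preserving, homogeneous maps $K \to K$, with the metric of uniform convergence on $\Sigma$. Composition is continuous on $\M$. A bounded, equicontinuous family $\A \subseteq \M$ has compact closure by the Arzel\`a-Ascoli theorem. Moreover $\A^n$ is dense in $(\cl \A)^n$, so $\hat r(\cl \A) = \hat r(\A)$. We use two results of Lemmens and Nussbaum.

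\begin{theorem}[{\cite[Corollary 5.4.2]{LNbook}, \cite[Section 2]{LN13}}] \label{thm:LN}
Let $f \in \M$.
\begin{enumerate}
\item There is $x \in \Sigma$ with $f(x) = r(f)x$.
\item Suppose that $r(f) = 0$, or that $r(f)$ is the limit of an increasing sequence of positive numbers, none of which is an eigenvalue of $f$ on $K$. Then $r : \M \to \R$ is continuous at $f$.
\end{enumerate}
\end{theorem}

A \emph{face} of $K$ is a convex subcone $E$ such that $0 \le y \le x \in E$ implies $y \in E$. Faces are closed, and the one dimensional faces are the \emph{extreme rays}. We write $\ri E$ and $\rbd E$ for the relative interior and relative boundary. The proper faces of $E$ have smaller dimension than $E$, their union is $\rbd E$, and each lies in the kernel of a nonzero linear functional on $\spn E$ that is nonnegative on $E$. Every point of $K$ is a finite sum of points on extreme rays. See \cite[Sections 11 and 18]{Rockafellar} for these facts. Points $x, y \in K$ are \emph{comparable} if $m^{-1} x \le y \le m x$ for some $m \in \N$, and the classes of comparable points are the \emph{parts} of $K$.

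\begin{lemma} \label{lem:countable}
If $K$ has countably many extreme rays, then $K$ has countably many parts and $r$ is continuous on $\M$.
\end{lemma}

\begin{proof}
Choose a generator of each extreme ray. Two combinations of the same finite set of generators, both with positive coefficients, are comparable. Hence there are countably many parts. Comparable eigenvectors of $f \in \M$ have the same eigenvalue, since their orbits grow at the same rate. So $f$ has countably many eigenvalues and Theorem \ref{thm:LN}(2) applies.
\end{proof}

\section{A Sharp Berger-Wang Theorem} \label{sec:BW}

\begin{theorem} \label{thm:main}
Let $K$ be a closed cone in a finite dimensional normed space.
\begin{enumerate}
\item If $K$ has countably many extreme rays, then
$$r(\A) = \hat r(\A)$$
for every bounded, equicontinuous family $\A$ of order-preserving, homogeneous maps on $K$.
\item If $K$ has uncountably many extreme rays, then for every $\kappa > 0$ there is a pair $\A$ of continuous, order-preserving, homogeneous maps on $K$ with
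$$r(\A) \le \kappa \quad \text{and} \quad \hat r(\A) \ge \tfrac12.$$
\end{enumerate}
\end{theorem}

Part (1) rests on the existence of a recurrent trajectory that grows at the maximal rate. We obtain it from a maximizing measure, a standard device in ergodic optimization; compare the ergodic approach to the linear case in \cite{Morris}. The lemma holds on every cone.

\begin{lemma} \label{lem:recurrent}
Let $\A \subseteq \M$ be compact with $\hat r(\A) > 0$, and let $\mathcal U$ be a countable collection of Borel subsets of $\Sigma$. There exist $x \in \Sigma$ and $f_1, f_2, \ldots \in \A$ such that the points $y_n := f_n \circ \cdots \circ f_1(x)$ satisfy
\begin{enumerate}
\item $\psi(y_n)^{1/n} \to \hat r(\A)$;
\item every $U \in \mathcal U$ containing $x$ contains $y_n/\psi(y_n)$ for infinitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of sequences $(x_n, f_{n+1})_{n \ge 0}$ in $\Sigma \times \A$ such that
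$$f_{n+1}(x_n) = \psi(f_{n+1}(x_n))\, x_{n+1} \quad \text{for all } n.$$
It is compact and metrizable, and the shift $\tau$ maps it into itself. The function $\varphi := \log \psi(f_1(x_0))$ is continuous from $\Omega$ to $[-\infty, \infty)$, and
$$\varphi_n := \frac1n \sum_{k=0}^{n-1} \varphi \circ \tau^k = \frac1n \log \psi(f_n \circ \cdots \circ f_1(x_0)).$$
Every choice of $x_0$ and of the maps occurs in $\Omega$, because $x_{n+1}$ is arbitrary when $f_{n+1}(x_n) = 0$. By compactness, there is therefore $\xi_n \in \Omega$ with $\varphi_n(\xi_n) \ge \log \hat r(\A)$.

Let $\mu$ be a weak$^*$ limit point of the measures $\frac1n \sum_{k<n} \delta_{\tau^k \xi_n}$. It is a $\tau$-invariant probability measure, and $\int \max(\varphi, -m)\, d\mu \ge \log \hat r(\A)$ for every $m$. Thus $\varphi$ is integrable and $\int \varphi \, d\mu \ge \log \hat r(\A)$. By Birkhoff's ergodic theorem, $\varphi_n$ converges almost everywhere to a function with the same integral as $\varphi$. The limit is at most $\log \hat r(\A)$ by the definition of $\hat r$, so (1) holds almost everywhere with $x = x_0$. Poincar\'e's recurrence theorem, applied to the countably many sets $\{x_0 \in U\}$, shows that (2) holds almost everywhere too.
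\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Lemma \ref{lem:countable} gives $r(\cl \A) = r(\A)$, so we may assume that $\A$ is compact. We may also assume that $\hat r(\A) > 0$. Choose one point $p$ from each nonzero part. The closed sets
$$U_{p,m} := \{x \in \Sigma : m^{-1} p \le x \le mp\}, \qquad m \in \N,$$
form a countable cover of $\Sigma$. Apply Lemma \ref{lem:recurrent} to this cover, and choose $U_{p,m}$ containing $x$. For infinitely many $n$,
$$f_n \circ \cdots \circ f_1(x) = y_n \ge m^{-2} \psi(y_n)\, x.$$
By \eqref{eq:sub}, $r(\A) \ge (m^{-2} \psi(y_n))^{1/n}$ for these $n$. The right side tends to $\hat r(\A)$.
\end{proof}

\begin{example}
The cone in $\R^3$ generated by $e = (1,0,0)$ and the points $z_k = (1, k^{-1}, k^{-2})$, $k \in \N$, is closed and has a countably infinite set of extreme rays. Theorem \ref{thm:main}(1) applies to it. Here $z_k \to e$, but no $z_k$ dominates a positive multiple of $e$. So condition $\mathsf G$, on which the proof in \cite{LP} depends, fails.
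\end{example}

\section{Cones with Uncountably Many Extreme Rays} \label{sec:uncountable}

To prove Theorem \ref{thm:main}(2), we place a copy of $\Gamma := \{0,1\}^{\N}$ in the boundary of $K$. On this copy, each of our two maps will prepend a digit and multiply by a weight. The weight vanishes somewhere on every periodic orbit, yet has an integrable logarithm. Most of the work goes into making the maps order-preserving on all of $K$ without creating other large eigenvalues.

We begin with the weight. Let $\sigma$ be the left shift on $\Gamma$, let $\mu$ be the fair coin measure, and write $w\omega$ for a finite word $w$ followed by $\omega \in \Gamma$. With $\preceq$ denoting the lexicographic order, put
$$W := \{\omega \in \Gamma : \sigma^k \omega \preceq \omega \text{ for all } k \in \N\}.$$
This set is closed. It meets every nonempty closed set $Y$ with $\sigma Y \subseteq Y$, since it contains the largest element of $Y$. Almost every sequence contains a zero and arbitrarily long blocks of ones, so $\mu(W) = 0$. Choose clopen sets $W_1 \supseteq W_2 \supseteq \cdots \supseteq W$ with $\mu(W_n) \le 2^{-n}$, and define the continuous function
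$$g := \sum_{n \ge 1} 2^{-n}\, \mathbf 1_{\Gamma \setminus W_n}.$$
If $\omega$ belongs to exactly $m$ of the sets $W_n$, then $g(\omega) = 2^{-m}$. Consequently
\begin{equation} \label{eq:weight}
g \text{ has a zero on every periodic orbit}, \qquad \int \log g \, d\mu \ge -\log 2.
\end{equation}

Let $\HH$ be the set of continuous, order-preserving, homogeneous functions $K \to [0,\infty)$. It is closed under positive multiples, finite sums, maxima and minima, and uniform limits on $\Sigma$. The next lemma is a homogeneous analogue of Nachbin's extension theorem for ordered spaces \cite{Nachbin}.

\begin{lemma} \label{lem:extension}
Let $C$ be a closed union of faces of $K$. Let $a : K \to [0,\infty)$ be continuous and homogeneous, and suppose that its restriction to $C$ is order-preserving. Then there is $h \in \HH$ with $h \ge a$ on $K$ and $h = a$ on $C$.
\end{lemma}

\begin{proof}
We first show that for each $\epsilon > 0$ there is $h \in \HH$ with $h \ge a$ on $K$ and $h \le a + \epsilon \psi$ on $C$. Put
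$$a_L(x) := \sup_{y \in K} \big( a(y) - L \dist(x - y, K) \big).$$
Choose $M$ so that $a \le M\psi$ and $\psi(y) - \psi(x) \le M \dist(x-y, K)$ for all $x, y \in K$. For $L \ge 2M^2$, the expression in the supremum is at most $M(2\psi(x) - \psi(y))$. Thus $a_L$ is finite, and only points with $\psi(y) \le 2\psi(x)$ matter. The function $a_L$ is homogeneous, order-preserving and $L$-Lipschitz, and $a_L \ge a$.

If no $a_L$ has the required property, there are $x_L \in C \cap \Sigma$ and bounded $y_L \in K$ with
$$a(y_L) - L \dist(x_L - y_L, K) > a(x_L) + \epsilon.$$
Letting $L \to \infty$ along a subsequence gives $0 \le y \le x \in C$ with $a(y) \ge a(x) + \epsilon$. This is impossible, because $y \in C$.

We now construct $h_n \in \HH$ with $h_n \ge a$ on $K$ and $h_n \le a + 2^{-n}\psi$ on $C$. The first step supplies $h_1$. Given $h_n$, the function $a' := \max(a, h_n - 2^{-n}\psi)$ equals $a$ on $C$. So the first step gives $h' \in \HH$ with $h' \ge a'$ on $K$ and $h' \le a + 2^{-n-1}\psi$ on $C$. Set $h_{n+1} := \min(h_n, h')$. Then $0 \le h_n - h_{n+1} \le 2^{-n}\psi$, and $h := \lim h_n$ is as required.
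\end{proof}

For the rest of this section, $K$ has uncountably many extreme rays.

\begin{lemma} \label{lem:faces}
There exist a face $E$ of $K$, a point $u \in \ri E$, a Cantor set $Z$ of linear functionals on $\spn E$, a continuous map $v : Z \to E \cap \Sigma$, and a closed union $N$ of faces of $K$, with the following properties.
\begin{enumerate}
\item Each $\ell \in Z$ is nonnegative on $E$, and $\ell(u) = 1$, $\ell(v(\ell)) = 0$, $v(\ell) \notin N$.
\item If two different members of $Z$ vanish at $x \in E$, then $x \in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ have least dimension among the faces of $K$ that have uncountably many faces, and fix $u \in \ri E$. Let $S$ be the compact set of functionals $\ell$ on $\spn E$ such that $\ell \ge 0$ on $E$, $\ell(u) = 1$, and the face $E_\ell := E \cap \ker \ell$ is nonzero. Every nonzero proper face of $E$ is a face of some $E_\ell$, and each $E_\ell$ has only countably many faces. So there are uncountably many different $E_\ell$.

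Consider $\ell \mapsto E_\ell \cap \Sigma$ as a map from $S$ to the nonempty compact subsets of $\Sigma$, with the Hausdorff metric. It is Borel, because $\{\ell : E_\ell \cap \Sigma \subseteq U\}$ is open for each open $U$. A Borel map between Polish spaces with uncountable range is continuous and injective on some Cantor set \cite[(13.11) and (8.8)]{Kechris}. Let $Z \subseteq S$ be such a set. On $Z$ the function $\dim E_\ell$ is lower semicontinuous, so it is maximal on a nonempty relatively open set. After passing to a clopen subset, we may assume that it is constant on $Z$.

Put $N := \bigcup_{\ell \in Z} \rbd E_\ell$. For $\ell \ne \ell'$ in $Z$, the faces $E_\ell$ and $E_{\ell'}$ are different and have the same dimension. Hence
\begin{equation} \label{eq:meet}
E_\ell \cap E_{\ell'} \subseteq \rbd E_\ell,
\end{equation}
which gives (2).

To see that $N$ is closed, let $x_n \in \rbd E_{\ell_n}$ with $x_n \to x$ and $\ell_n \to \ell$ in $Z$. Then $x \in E_\ell$. Choose unit vectors $\xi_n \in \spn E_{\ell_n}$ such that $\langle \xi_n, \cdot \rangle$ is nonnegative on $E_{\ell_n}$ and vanishes at $x_n$. We may assume that $\xi_n \to \xi$. The sets $E_{\ell_n} \cap \Sigma$ converge to $E_\ell \cap \Sigma$, and the spans converge as well because their dimensions agree. So $\xi \in \spn E_\ell$, and $\langle \xi, \cdot \rangle$ is nonnegative on $E_\ell$ and vanishes at $x$. Therefore $x \in \rbd E_\ell$.

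Finally, fix $\ell_0 \in Z$ and $v_0 \in \Sigma \cap \ri E_{\ell_0}$. By \eqref{eq:meet}, $v_0 \notin N$. Let $v(\ell)$ be the point of the compact convex set $E_\ell \cap \Sigma$ nearest to $v_0$. It depends continuously on $\ell \in Z$. Keeping $N$ fixed, replace $Z$ by a clopen neighborhood of $\ell_0$ on which $v(\ell) \notin N$.
\end{proof}

Fix $\kappa > 0$. We next select a copy of $\Gamma$ in $Z$, together with order-preserving functions that read its digits.

\begin{lemma} \label{lem:digits}
There exist a continuous map $\omega \mapsto \ell_\omega$ from $\Gamma$ to $Z$, a summable sequence $\epsilon_k > 0$, and functions $H, p_k^0, p_k^1 \in \HH$ for $k \in \N$, such that the following hold with
$$v_\omega := v(\ell_\omega), \qquad D(x) := \min_{\omega \in \Gamma} \ell_\omega(x) \quad (x \in E).$$
\begin{enumerate}
\item $\max(p_k^0, p_k^1) = H$ for every $k$.
\item $p_k^j(v_\omega) = 1$ if $\omega_k = j$, and $p_k^j(v_\omega) = 0$ otherwise. In particular, the points $v_\omega$ are distinct.
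\item If $\omega$ and $\omega'$ have the same first $k$ digits, then $v_\omega \le v_{\omega'} + \epsilon_k u$.
\item $\sum_k \epsilon_k \min(p_k^0, p_k^1) \le \frac{\kappa}{2} D$ on $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:extension} with $C = N$ to a large multiple of $\dist(\cdot, N)$, and take the minimum of the result and $\psi$. This gives $H_0 \in \HH$ with $H_0 \le \psi$, $H_0 = 0$ on $N$, and $H_0 = 1$ on $v(Z)$.

We construct nonempty clopen sets $U_w \subseteq Z$ indexed by binary words, disjoint for different words of the same length. Start with $U_\emptyset = Z$. At stage $k$, split each $U_w$ with $w$ of length $k-1$ into two nonempty clopen sets $V_{w0}$ and $V_{w1}$, and put $Z_k^j := \bigcup_w V_{wj}$. Let $P$ be the orthogonal projection onto $\spn E$. Apply Lemma \ref{lem:extension} with $C = E$ to
$$x \mapsto \dist(x, E) + \min_{\ell \in Z_k^{1-j}} |\ell(Px)|.$$
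We obtain $q_k^j \in \HH$ that is positive outside $E$ and equals $\min_{\ell \in Z_k^{1-j}} \ell$ on $E$. By Lemma \ref{lem:faces}(2), every common zero of $q_k^0$ and $q_k^1$ lies in $N$. Compactness therefore gives $c_k \ge 1$ such that
\begin{equation} \label{eq:ck}
c_k \max(q_k^0, q_k^1) \ge 1 \quad \text{on } \{x \in \Sigma : H_0(x) \ge 1/k\}.
\end{equation}
Put $\epsilon_k := \kappa 2^{-k-1}/c_k$. Now choose nonempty clopen sets $U_{wj} \subseteq V_{wj}$ of diameter at most $1/k$, so small that $v(\ell) \le v(\ell') + \epsilon_k u$ for all $\ell, \ell' \in U_{wj}$. This is possible because $v$ is continuous and $u \in \ri E$.

Let $\ell_\omega$ be the unique point of $\bigcap_k U_{\omega_1 \cdots \omega_k}$. It depends continuously on $\omega$, and (3) holds. Define
$$H_k := \min\big(H_{k-1},\, c_k \max(q_k^0, q_k^1)\big).$$
Let $m > k$ and $x \in \Sigma$. If $H_0(x) \ge 1/k$, then $H_m(x) = H_k(x)$ by \eqref{eq:ck}. Otherwise both values lie in $[0, 1/k]$. So $H_k$ converges uniformly on $\Sigma$ to some $H \in \HH$, and \eqref{eq:ck} also shows that $H = 1$ on $v(Z)$.

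Set $p_k^j := \min(H, c_k q_k^j)$. Then (1) holds because $H \le H_k$. If $\omega_k \ne j$, then $\ell_\omega \in Z_k^{1-j}$, so $p_k^j(v_\omega) = 0$. Together with (1), this proves (2). Lastly, every $\ell_\omega$ belongs to $Z_k^0 \cup Z_k^1$, so $\min(q_k^0, q_k^1) \le D$ on $E$. Thus the $k$th term in (4) is at most $\kappa 2^{-k-1} D$.
\end{proof}

The maps are now assembled from the digits by an integral over level sets, in the manner of the Choquet integral \cite{Choquet}.

\begin{lemma} \label{lem:maps}
For each $G \in \HH$ with $G \le H$, there is a pair $\A_G = \{T_0, T_1\} \subseteq \M$ of maps with values in $E$ such that, for $i = 0, 1$,
\begin{enumerate}
\item $T_i(v_\omega) = G(v_\omega)\, v_{i\omega}$ for all $\omega \in \Gamma$;
\item $D(T_i(x)) \le \kappa D(x)$ for all $x \in E$;
\item if $x \in E$ and $D(x) = 0$, then $T_i(x)$ is a nonnegative multiple of some $v_\omega$.
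\end{enumerate}
The maps $T_i$ depend continuously on $G$ with respect to uniform convergence on $\Sigma$.
\end{lemma}

\begin{proof}
If $\omega$ and $\omega'$ first differ at position $k$, then $i\omega$ and $i\omega'$ have the same first $k$ digits. So Lemma \ref{lem:digits}(3) gives
\begin{equation} \label{eq:compare}
v_{i\omega} \le v_{i\omega'} + \sum_{k \in J} \epsilon_k u \quad \text{whenever } \omega_k = \omega'_k \text{ for all } k \notin J.
\end{equation}

Let $x \in K$ and $0 \le t < H(x)$. Call the digit $j$ \emph{allowed} at position $k$ if $p_k^j(x) > t$. By Lemma \ref{lem:digits}(1), each position has an allowed digit. Let $\omega(x,t) \in \Gamma$ consist of the least allowed digits, and let $J(x,t)$ be the set of positions at which both digits are allowed. Define
$$b_i(x,t) := v_{i\omega(x,t)} + \sum_{k \in J(x,t)} \epsilon_k u, \qquad T_i(x) := \int_0^{G(x)} b_i(x,t)\, dt.$$
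The integrand is measurable in $t$, uniformly bounded, independent of $G$, and has values in $E$. Hence $T_i$ maps $K$ into $E$ and depends continuously on $G$. It is homogeneous because $b_i(cx, ct) = b_i(x,t)$ for $c > 0$.

To prove continuity, let $x_n \to x$, and let $t < G(x)$ differ from all of the countably many numbers $p_k^j(x)$. At each fixed position, the allowed digits for $(x_n, t)$ and $(x,t)$ eventually agree. Therefore $b_i(x_n, t) \to b_i(x,t)$. Since also $G(x_n) \to G(x)$, bounded convergence gives $T_i(x_n) \to T_i(x)$.

Next let $x \le y$ and $t < G(x)$. A digit that is allowed for $(x,t)$ is allowed for $(y,t)$. So $J(x,t) \subseteq J(y,t)$, and the sequences $\omega(x,t)$ and $\omega(y,t)$ can differ only on $J(y,t) \setminus J(x,t)$. By \eqref{eq:compare}, $b_i(x,t) \le b_i(y,t)$. As $G(x) \le G(y)$, it follows that $T_i(x) \le T_i(y)$. Thus $T_i \in \M$.

For $0 \le t < 1$ we have $\omega(v_\omega, t) = \omega$ and $J(v_\omega, t) = \emptyset$, which proves (1). Given $x \in E$, choose $\omega$ with $p_k^{\omega_k}(x) = H(x)$ for all $k$. The digits of $\omega$ are allowed for every $t < H(x)$, so $\omega$ agrees with $\omega(x,t)$ outside $J(x,t)$. By \eqref{eq:compare},
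$$v_{i\omega} \le b_i(x,t) \le v_{i\omega} + 2 \sum_{k \in J(x,t)} \epsilon_k u.$$
Note that $k \in J(x,t)$ exactly when $t < \min(p_k^0(x), p_k^1(x))$. Integrating and using Lemma \ref{lem:digits}(4), we get
$$G(x)\, v_{i\omega} \le T_i(x) \le G(x)\, v_{i\omega} + \kappa D(x)\, u.$$
This proves (3). The functional $\ell_{i\omega}$ is order-preserving on the face $E$, vanishes at $v_{i\omega}$, and equals $1$ at $u$. Applying it to the upper bound proves (2).
\end{proof}

For a word $w$ of length $n$, write $T_w := T_{w_1} \circ \cdots \circ T_{w_n}$. By Lemma \ref{lem:maps}(1),
\begin{equation} \label{eq:product}
T_w(v_\omega) = \Big( \prod_{k=1}^n G(v_{\sigma^k(w\omega)}) \Big)\, v_{w\omega}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The clopen set $\Gamma \setminus W_n$ consists of the sequences that begin with one of finitely many words $w$. Taking the maximum over these words, put
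$$\phi_n := \max_w \min_{k \le |w|} p_k^{w_k}, \qquad G := \sum_{n \ge 1} 2^{-n} \phi_n.$$
Then $\phi_n \in \HH$, $\phi_n \le H$, and $\phi_n(v_\omega) = \mathbf 1_{\Gamma \setminus W_n}(\omega)$. Hence $G \in \HH$, $G \le H$, and $G(v_\omega) = g(\omega)$. Let $\A := \A_G$.

By \eqref{eq:product}, every $\omega \in \Gamma$ satisfies
$$\max_{f \in \A^n} \log \|f\| \ge \log \psi\big(T_{\omega_1 \cdots \omega_n}(v_{\sigma^n \omega})\big) = \sum_{k=1}^n \log g(\sigma^k \omega).$$
Integrating with respect to $\mu$ and using \eqref{eq:weight} shows that $\hat r(\A) \ge \frac12$.

Suppose that $\lambda := r(T_w) > \kappa^n$ for a word $w$ of length $n$. By Theorem \ref{thm:LN}(1), $T_w(x) = \lambda x$ for some $x \in \Sigma$. Then $x \in E$, and Lemma \ref{lem:maps}(2) gives $\lambda D(x) \le \kappa^n D(x)$. Thus $D(x) = 0$. By parts (3) and (1) of that lemma, $T_w(x)$ is a multiple of some $v_\omega$, and so $x = v_\omega$. Now \eqref{eq:product} forces $w\omega = \omega$ and
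$$\lambda = \prod_{k=1}^n g(\sigma^k \omega).$$
This product runs over a periodic orbit, so it vanishes by \eqref{eq:weight}. The contradiction shows that $r(\A) \le \kappa$.
\end{proof}

\section{Continuity of the Radii} \label{sec:continuity}

Give the nonempty compact subsets of $\M$ the Hausdorff metric. For polyhedral cones, continuity of the radii is \cite[Theorem 3.3]{LP}.

\begin{theorem} \label{thm:continuity}
The following are equivalent.
\begin{enumerate}
\item $K$ has countably many extreme rays.
\item $\A \mapsto \hat r(\A)$ is continuous on compact families.
\item $\A \mapsto r(\A)$ is continuous on compact families.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). We follow the argument of \cite{LP}. The maximum of a continuous function over a compact set varies continuously with the set. So $\max_{f \in \A^n} \|f\|$ is continuous in $\A$, and by Lemma \ref{lem:countable} so is $\max_{f \in \A^n} r(f)$. Hence $\hat r$ is upper semicontinuous and $r$ is lower semicontinuous. They are equal by Theorem \ref{thm:main}, so both are continuous.

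Now suppose that (1) fails, and use the notation of Section \ref{sec:uncountable} with $\kappa < \frac12$. Put
$$G_m := \sum_{n \le m} 2^{-n} \phi_n, \qquad G_m' := G_m + 2^{-m} H.$$
Then $G_m \le G \le G'_m \le H$, and both $\A_{G_m}$ and $\A_{G_m'}$ converge to $\A_G$. Since $r(\A_G) \le \kappa$ and $\hat r(\A_G) \ge \frac12$, it suffices to show that $\hat r(\A_{G_m}) \le \kappa$ and $r(\A_{G'_m}) \ge \frac12$ for every $m$.

Suppose that $\hat r(\A_{G_m}) > \kappa$. Apply Lemma \ref{lem:recurrent} to this pair, with the sets $\Sigma \setminus E$ and $\{y \in \Sigma \cap E : D(y) \ge 1/j\}$ for $j \in \N$. Since $y_n \in E$ for $n \ge 1$, recurrence gives $x \in E$. Since
$$D(y_n)/\psi(y_n) \le \kappa^n D(x)/\psi(y_n) \to 0,$$
it also gives $D(x) = 0$. By Lemma \ref{lem:maps}, each $y_n$ with $n \ge 1$ is a positive multiple of a point $v_{\omega^{(n)}}$, and $\sigma \omega^{(n+1)} = \omega^{(n)}$. We have $G_m(v_\omega) = 0$ for $\omega \in W_m$, so no $\omega^{(n)}$ lies in the open set $W_m$. The limit points of the sequence $\omega^{(n)}$ then form a nonempty closed $\sigma$-invariant set that misses $W$, which is impossible.

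The function $g'(\omega) := G'_m(v_\omega)$ is positive and depends only on the first $n$ digits, for some $n$. For a word $w$ of length $n$, let $\bar w := www\cdots$. By \eqref{eq:product}, the composition $T_w$ of maps in $\A_{G'_m}$ has the eigenvalue $\prod_{k=1}^n g'(\sigma^k \bar w)$. The average of the logarithms of these $2^n$ eigenvalues is $n \int \log g'\, d\mu$. This is at least $-n \log 2$, because $g' \ge g$. Hence $r(\A_{G'_m}) \ge \frac12$.
\end{proof}

\section{Subadditive Families} \label{sec:sub}

A map $f$ on $K$ is called \emph{subadditive} when $f(x+y) \le f(x) + f(y)$ always holds. The Berger-Wang formula for bounded subadditive families on polyhedral cones follows from \cite[Theorem 2.1 and Lemma 2.8]{LP}. For these families no condition on the cone is needed, and there is an analogue of Bochi's inequality \cite[Theorem B]{Bochi}.

\begin{theorem} \label{thm:subadditive}
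Let $K$ be a closed cone of dimension $d$, and let $\A$ be a bounded family of subadditive, order-preserving, homogeneous maps on $K$. Then
$$\max_{1 \le n \le (8d+1)^d}\ \sup_{f \in \A^n} r(f)^{1/n} \ge \frac{\hat r(\A)}{4(2d)^{2d}},$$
and $r(\A) = \hat r(\A)$.
\end{theorem}

We use Elsner's pigeonhole argument \cite{Elsner} in the quantitative form given by Breuillard \cite{Breuillard}. That argument relies on the Cayley-Hamilton theorem, for which the next lemma is a substitute.

\begin{lemma} \label{lem:CH}
Let $f : K \to K$ and $\nu : K \to [0,\infty)$ be subadditive, order-preserving, homogeneous, and bounded on $\Sigma$. If $\nu \circ f \le \nu$, then
$$\nu(f^d(x)) \le (2d)^{2d}\, r(f)\, \nu(x) \quad \text{for all } x \in K.$$
\end{lemma}

\begin{proof}
The sequence $a_m := \nu(f^m(x))$ is nonincreasing, and we may assume that $a_0 > 0$. There is a nontrivial linear relation $\sum_{i=0}^d c_i f^i(x) = 0$. For each $j$ it gives $|c_j| f^j(x) \le \sum_{i \ne j} |c_i| f^i(x)$. The function $\nu \circ f^m$ is subadditive, order-preserving and homogeneous, so
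\begin{equation} \label{eq:relation}
|c_j|\, a_{m+j} \le \sum_{i \ne j} |c_i|\, a_{m+i} \quad \text{for all } m \ge 0.
\end{equation}

Call an index $i$ \emph{large at $s > 0$} if $|c_i| s^i > \frac{1}{2d} \max_k |c_k| s^k$. Put $Q := 4d^2$. If $i$ is large at $s$, then no smaller index is large at $Qs$. Fix $t > r(f)$, and suppose that each of $t, Qt, \ldots, Q^d t$ has at least two large indices. The least large index then increases at each step, so it is at least $d$ at $Q^d t$. This leaves no room for a second one. Hence some $s \in [t, Q^d t]$ has just one large index $j$, and
$$\sum_{i \ne j} |c_i| s^i \le \tfrac12 |c_j| s^j.$$

Since $s > r(f)$, the sequence $b_m := a_m/s^m$ tends to zero and has a maximum $B > 0$. By \eqref{eq:relation}, $b_{m+j} \le B/2$ for all $m \ge 0$. So $B = b_m$ for some $m < j \le d$. If $s \le 1$, then $a_d \le s^d B = s^{d-m} a_m \le s a_0$. If $s > 1$, the inequality $a_d \le s a_0$ is trivial. Thus $a_d \le Q^d t a_0$, and we let $t$ decrease to $r(f)$.
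\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subadditive}]
Put $L := (8d+1)^d$ and $c := \frac14 (2d)^{-2d}$. We may assume that $\hat r(\A) > 0$, and then scale $\A$ so that $2^{-1/L} < \hat r(\A) < 1$. The function
$$\nu(x) := \sup_{n \ge 0} \sup_{f \in \A^n} \psi(f(x))$$
is comparable to $\psi$ on $K$. It is subadditive, order-preserving and homogeneous, and $\nu \circ f \le \nu$ for $f \in \A$. The formula
$$\|x\|_* := \inf\{\nu(z) : z \in K,\ -z \le x \le z\}$$
defines a norm on $X$ that agrees with $\nu$ on $K$. If $x, y, z \in K$ and $-z \le x - y \le z$, then $f(x) \le f(y) + f(z)$ and $f(y) \le f(x) + f(z)$. So every $f \in \A$ is nonexpansive for this norm.

Since $\hat r(\A)^L > \frac12$, there is a trajectory $x_0, \ldots, x_L$ of $\A$ with
$$1 = \nu(x_0) \ge \nu(x_1) \ge \cdots \ge \nu(x_L) > \tfrac12.$$
The $L+1$ balls of radius $\frac{1}{8d}$ about these points lie in a ball of radius $1 + \frac{1}{8d}$. Comparing volumes shows that two of them meet. Thus there are $i$ and $f \in \A^n$, with $1 \le n \le L$, such that $\|f(x_i) - x_i\|_* \le \frac{1}{4d}$. By nonexpansiveness, $\|f^d(x_i) - x_i\|_* \le \frac14$, and so $\nu(f^d(x_i)) \ge \frac14$. Lemma \ref{lem:CH} gives $r(f) \ge c$. Therefore $r(f)^{1/n} \ge c \ge c\, \hat r(\A)$, which is the stated inequality.

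Applied to $\A^m$, the inequality gives $r(\A)^m \ge c\, \hat r(\A)^m$. Taking $m$th roots and letting $m \to \infty$ finishes the proof.
\end{proof}

\begin{remark}
For the maps $Y \mapsto AYA^*$ on the cone of positive semidefinite Hermitian matrices, both radii are the squares of the corresponding matrix radii. So Theorem \ref{thm:subadditive} contains the original theorem of Berger and Wang.
\end{remark}

\section{Lorentz Cones} \label{sec:Lorentz}

The \emph{Lorentz cone} is $\{(t,z) \in \R \times \R^{d-1} : |z| \le t\}$. For $d = 3$ it is linearly isomorphic to the cone of real positive semidefinite $2$-by-$2$ matrices. On that cone there is a short counterexample, which also shows that Theorem \ref{thm:subadditive} fails for superadditive maps.

\begin{example} \label{ex:Lorentz}
Let $K$ be this matrix cone, let $\psi = \tr$, and fix $0 < \theta < \frac14$. Put
$$A_i := \begin{bmatrix} 1 & 0 \\ i & \theta \end{bmatrix}, \qquad z_\omega := \begin{bmatrix} 1 \\ \sum_{k \ge 1} \omega_k \theta^{k-1} \end{bmatrix}, \qquad V_\omega := z_\omega z_\omega^T,$$
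so that $A_i z_\omega = z_{i\omega}$ for $i = 0,1$. With $g$ as in \eqref{eq:weight}, extend $V_\omega/\tr V_\omega \mapsto g(\omega)$ to a continuous function $\gamma \ge 0$ on the circle of rank one orthogonal projections. Let $G(Y)$ be the supremum of $\sum_j t_j \gamma(P_j)$ over all finite decompositions $Y = \sum_j t_j P_j$ into such projections with $t_j \ge 0$.

The function $G$ is homogeneous and superadditive. It is therefore order-preserving, and continuous on the interior of $K$. If $Y$ tends to a rank one projection $P$, then $\sum_j t_j \tr(P_j(I-P)) = \tr(Y(I-P)) \to 0$. So the weights concentrate near $P$, and $G(Y) \to \gamma(P)$. Hence $G \in \HH$.

Let $\Pi(Y,t) := tY(Y+tI)^{-1}$ for $t > 0$, and $\Pi(Y,0) := 0$. This is the parallel sum of $Y$ and $tI$ \cite{AD}, and it satisfies
$$\langle \Pi(Y,t)z, z\rangle = \min_{y \in \R^2} \big( \langle Yy, y\rangle + t|z-y|^2 \big).$$
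Thus $\Pi$ is jointly homogeneous, superadditive and order-preserving. It lies below both $Y$ and $tI$, and it is continuous. So
$$T_i(Y) := A_i\, \Pi(Y, G(Y))\, A_i^T, \qquad i = 0, 1,$$
defines a pair $\A$ of superadditive maps in $\M$, with $T_i(V_\omega) = \frac{g(\omega)}{1 + g(\omega)} V_{i\omega}$. Since $g/(1+g) \ge g/2$, integration against $\mu$ gives $\hat r(\A) \ge \frac14$ as in Section \ref{sec:uncountable}.

Suppose that $T_w(Y) = \lambda Y$ with $Y \ne 0$, $|w| = n$ and $\lambda > \theta^n$. Then $\lambda Y \le AYA^T$, where $A := A_{w_1} \cdots A_{w_n}$ has eigenvalues $1$ and $\theta^n$. Taking determinants shows that $Y = zz^T$ has rank one. The inequality then makes $z$ an eigenvector of $A$ with eigenvalue $1$. So $Y$ is a multiple of $V_{\bar w}$, and \eqref{eq:weight} gives $\lambda = 0$, a contradiction. By Theorem \ref{thm:LN}(1), $r(\A) \le \theta < \hat r(\A)$.
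\end{example}

No counterexample on a Lorentz cone can be uniformly H\"older continuous. The same hypothesis appears in Kalinin's theorem on periodic approximation of Lyapunov exponents \cite{Kalinin}; see \cite{BLR} for a discussion of its role there.

\begin{theorem} \label{thm:Holder}
Let $K$ be a Lorentz cone and let $\A \subseteq \M$ be bounded. Suppose that there are $M, \alpha > 0$ such that $|f(y) - f(y')| \le M|y - y'|^\alpha$ for all $f \in \A$ and $y, y' \in \Sigma$. Then $r(\A) = \hat r(\A)$.
\end{theorem}

\begin{proof}
We may take $\psi(t,z) = t$, and we put $u := (1,0)$. If the theorem fails, we can scale $\A$ so that $\rho := r(\A) < 1 = \hat r(\A)$.

Let $F \in \A^n$ and $F(u) = (t,z)$. Then $F(u) \ge (t - |z|)u$, so $t - |z| \le \rho^n$ by \eqref{eq:sub}. By continuity, this also holds for $F \in (\cl \A)^n$. Choose a unit vector $e$ with $z = |z|e$. The functional $(s,b) \mapsto s - \langle b, e\rangle$ is nonnegative on $K$, and every $y \in \Sigma$ satisfies $y \le 2u$. Consequently, if $F(y) = \lambda(1,b)$ with $\lambda > 0$, then
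\begin{equation} \label{eq:narrow}
\lambda |b - e|^2 \le 2\lambda(1 - \langle b, e\rangle) \le 4\rho^n.
\end{equation}

Apply Lemma \ref{lem:recurrent} to $\cl \A$ and a countable base for the topology of $\Sigma$. Write $F_n := f_n \circ \cdots \circ f_1$, $a_n := \psi(F_n(x))$ and $x_n := F_n(x)/a_n$. Then $a_n^{1/n} \to 1$, and $x$ is a limit point of the sequence $x_n$. The numbers
$$\eta_n := 5(\rho^n/a_n)^{1/2}, \qquad \beta_n := M \eta_n^\alpha\, a_n/a_{n+1}$$
decay exponentially. For $y \in \Sigma$, put $c_n(y) := \psi(F_n(y))/a_n$. If $c_n(y) \ge \frac12$, then \eqref{eq:narrow} shows that $F_n(y)/\psi(F_n(y))$ is within $\eta_n$ of $x_n$. Since $\psi(f_{n+1}(x_n)) = a_{n+1}/a_n$, the H\"older condition then gives
$$c_{n+1}(y) \ge (1 - \beta_n)\, c_n(y).$$

Choose $m$ with $\sum_{n \ge m} \beta_n \le \frac14$. As $c_m(x) = 1$, there is $\delta > 0$ such that $c_m \ge \frac34$ on $B := \{y \in \Sigma : |y - x| \le \delta\}$. By induction, $c_n \ge \frac{9}{16}$ on $B$ for all $n \ge m$. There are infinitely many $n \ge m$ with $|x_n - x| + \eta_n < \delta$. For such an $n$, every $F \in \A^n$ that is close enough to $F_n$ satisfies
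$$\psi(F(y)) \ge a_n/2 \quad \text{and} \quad F(y)/\psi(F(y)) \in B \qquad \text{for all } y \in B.$$
Iterating $F$ gives $r(F) \ge a_n/2$. Hence $\rho \ge (a_n/2)^{1/n}$ for infinitely many $n$, which contradicts $\rho < 1$.
\end{proof}

\begin{question}
The proof of Theorem \ref{thm:Holder} uses the curvature of the Lorentz cone through \eqref{eq:narrow}. On which cones does the Berger-Wang formula hold for all bounded, uniformly Lipschitz families? In particular, does it hold for them on the cone of positive semidefinite $n$-by-$n$ matrices for every $n$?
\end{question}

\end{document}
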